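\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Xcal}{\mathcal{X}}

\title{A short proof of the optimal bound for the return probability
on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the annealed return probability of the simple
random walk on a supercritical Galton--Watson tree, conditioned to be infinite,
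is at most $\exp(-ct^{1/3})$. M\"uller and Stern proved this for offspring
distributions with bounded support, and Heydenreich, M\"uller and Terveer for
those with a finite mean, in both cases by isoperimetric and spectral methods.
We replace these methods by a one-line recursion along the tree and the
Azuma--Hoeffding inequality. The proof needs no moment assumption, and it gives
the same bound for the probability that the walk is within a small linear
distance of the root.
\end{abstract}

\section{Introduction and result}

A supercritical Galton--Watson tree grows exponentially if it survives, but it
may contain arbitrarily long unbranched paths and arbitrarily large finite
subtrees. Such pieces delay a random walk, and they determine how fast its
averaged return probability decays.

We begin with the notation. Let $\Nbb\coloneqq\{1,2,\ldots\}$ and
$\Nbb_0\coloneqq\Nbb\cup\{0\}$. Our only assumption on the offspring distribution
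$\{p_j\}_{j\in\Nbb_0}$, in force throughout the paper, is supercriticality:
\begin{equation}\label{eq:super}
  \lambda\coloneqq\sum_{j\in\Nbb_0}jp_j\in\;]1,\infty].
\end{equation}
Let $\Xcal$ be the set of finite words over the alphabet $\Nbb$. We write $o$ for
the empty word, $|x|$ for the length of the word $x$, and $x\Xcal$ for the set of
words that begin with $x$, including $x$ itself. Under the probability measure
$G^*$, with expectation $E^*$, let $\{Z(x)\}_{x\in\Xcal}$ be independent
$\Nbb_0$-valued random variables with law $\{p_j\}_{j\in\Nbb_0}$. The children of
$x$ are the words $xi$ with $1\le i\le Z(x)$, and the Galton--Watson tree $\Tbf$
consists of the root $o$ and all its descendants. Thus $|x|$ is the distance of a
vertex $x\in\Tbf$ from the root. By \eqref{eq:super}, the survival probability
$g_\infty\coloneqq G^*[\Tbf\text{ is infinite}]$ is positive
\cite[Prop.~5.4]{LP}. The conditional measure
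$G\coloneqq G^*[\;\cdot\mid\Tbf\text{ is infinite}]$ satisfies $G\le G^*/g_\infty$.

Given $\Tbf$, let $P^{\Tbf}_x$ be the law of the simple random walk
$\{X_t\}_{t\in\Nbb_0}$, which starts at $x$ and moves in each step to a uniformly
chosen neighbour. (If $\Tbf=\{o\}$, it stays at $o$.) The annealed law and the
annealed return probability are
\begin{equation}
  GP[\,\cdot\,]\coloneqq\int\mathrm{d}G\;P^{\Tbf}_o[\,\cdot\,]
  \qquad\text{and}\qquad
  R_t\coloneqq GP[X_{2t}=o].
\end{equation}
Table~\ref{tab:known} lists the earlier upper bounds on $R_t$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
    & offspring distribution & $\alpha$ & reference\\ \hline
(a) & $p_0=p_1=0$        & $1$   & Piau \cite{Piau}\\
(b) & $p_0=0$            & $1/3$ & Piau \cite{Piau}\\
(c) & bounded support    & $1/5$ & Piau \cite{Piau}\\
(d) & general            & $1/6$ & Piau \cite{Piau}\\
(e) & bounded support    & $1/3$ & M\"uller, Stern \cite[Thm.~1.2]{MS}\\
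(f) & $p_j\le c_1\exp(-c_2j^k)$, $k>2$ & $1/3-2/(3k)$
                                 & M\"uller, Stern \cite[Thm.~1.3]{MS}\\
(g) & $\lambda<\infty$   & $1/3$ & Heydenreich, M\"uller, Terveer \cite{HMT}
\end{tabular}
\caption{Exponents $\alpha$ for which $R_t\le\exp(-ct^{\alpha})$ was shown to hold
with some $c>0$ and all $t\in\Nbb_0$.}
\label{tab:known}
\end{table}

\begin{remark}
\begin{enumerate}[(i)]
\item
  The bounds (a)--(d) come from tail estimates for regeneration times. If
  $p_0+p_1>0$, Piau's ideas also give $R_t\ge\exp(-c't^{1/3})$, see
  \cite[Sect.~1]{MS}. The exponent $\frac13$ is then the best possible.
\item
  The proofs of (e) and (f) develop Vir\'ag's work \cite{Virag} on graphs with
  anchored expansion, a property which Chen and Peres \cite{CP} established for
  Galton--Watson trees. The tree is split into ``islands'' and ``oceans'', the
  Markov chain induced on the oceans is shown to satisfy an isoperimetric
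  inequality, and Cheeger's inequality bounds the norm of its Markov operator.
\item
  The proof of (g) is the simplest earlier one that we know. It retains the
  islands, the induced chain and the norm bound. Its new idea is to estimate the
  chance of meeting a bad region by averaging over the tree and the walk
  together.
\end{enumerate}
\end{remark}

The purpose of this paper is a short proof of the following theorem. It contains
the main results (e) and (f) of \cite{MS}, as well as (g), and it also covers
$\lambda=\infty$.

\begin{theorem}\label{thm:return}
  For every supercritical offspring distribution there is a constant $c>0$ such
  that
  \begin{equation}
    R_t\le\exp(-ct^{\frac13})\qquad\text{for all }t\in\Nbb_0.
  \end{equation}
\end{theorem}

Our starting point is the easy case $p_0=p_1=0$. There the height $|X_t|$ has
bounded steps and a drift of at least $\frac13$, so a martingale inequality gives
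exponential decay. In general we restore the drift by adding a correction to the
height. The correction is built from numbers $U(x)$, which are defined by the
recursion \eqref{eq:rec} and have an exponential tail. After truncating $U$ at a
level $L$, the corrected height has steps of order $L$ and a drift of at least $1$
wherever $U\le L$. A return to the root at time $t$ therefore requires either a
visit to $\{U>L\}$, which has probability at most of order $te^{-cL}$, or a
martingale deviation of probability at most $e^{-ct/L^2}$. The choice
$L=t^{1/3}$ balances the two.

No isoperimetric inequality, induced chain or operator bound enters, and we use
no result from \cite{CP,HMT,MS,Piau,Virag}. Two ideas are borrowed, however.
Excluding only those bad vertices which the walk actually visits is the idea of
\cite{HMT} mentioned above. Truncation followed by the Azuma--Hoeffding
inequality is how Lesigne and Voln\'y \cite{LV} obtained the exponent $\frac13$
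for martingales whose increments have exponential moments. Further connections
are pointed out in Remarks~\ref{rem:load} and~\ref{rem:flow}.

The argument shows more than Theorem~\ref{thm:return}.

\begin{theorem}\label{thm:slow}
  For every supercritical offspring distribution there are constants $c,v>0$
  such that
  \begin{equation}\label{eq:slow}
    GP\big[|X_t|\le vt\big]\le\exp(-ct^{\frac13})
    \qquad\text{for all }t\in\Nbb_0.
  \end{equation}
\end{theorem}

Both theorems are proved at the end of Section~\ref{sec:proof}.

\begin{remark}
  By the Borel--Cantelli lemma, \eqref{eq:slow} implies
  $\liminf_{t\to\infty}|X_t|/t\ge v$ almost surely. Positivity of the speed is due
  to Lyons, Pemantle and Peres \cite{LPP}. For trees without leaves, the
  probability of an atypically small speed was studied in \cite{DGPZ}.
\end{remark}

The bound (g) is stated in \cite[Thm.~1.1]{HMT} for an arbitrary endpoint of the
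walk. This version follows from Theorem~\ref{thm:return}, too.

\begin{corollary}
  If $\lambda<\infty$, there is a constant $c>0$ such that
  $GP[X_t=x]\le\exp(-ct^{\frac13})$ for all $t\in\Nbb_0$ and all $x\in\Xcal$.
\end{corollary}

\begin{proof}
  For a vertex $x$ of an infinite tree $\Tbf$, reversibility gives
  \begin{equation}
    P^{\Tbf}_o[X_t=x]^2
    =\frac{\deg(x)}{\deg(o)}\,P^{\Tbf}_o[X_t=x]\,P^{\Tbf}_x[X_t=o]
    \le\big(1+Z(x)\big)\,P^{\Tbf}_o[X_{2t}=o].
  \end{equation}
  Hence $GP[X_t=x]^2\le(1+\lambda)R_t/g_\infty$ by the Cauchy--Schwarz inequality,
  and Theorem~\ref{thm:return} settles all large $t$, uniformly in $x$. Moreover,
  $\sup_xGP[X_t=x]<1$ for each $t\ge1$, because with positive probability two
  children of the root have infinitely many descendants. So the remaining times
  are covered by decreasing $c$.
\end{proof}

\section{Loads and the event of visiting a bad vertex}\label{sec:load}

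We first fix three constants, which depend only on the offspring distribution.
Let $f(\sigma)\coloneqq\sum_{j}p_j\sigma^j$. As $\sigma\uparrow1$, the quotient
$(1-f(\sigma))/(1-\sigma)=\sum_{j\ge1}p_j(1+\sigma+\dots+\sigma^{j-1})$ increases to
$\lambda>1$. Hence there is $\sigma\in\;]0,1[$ with $f(\sigma)<\sigma$. Choosing
first $\theta>0$ small and then $m>0$ large, we obtain
\begin{equation}\label{eq:const}
  e^{-\theta m}+e^{3\theta}f(\sigma)\le\sigma.
\end{equation}

\begin{definition}
  For $x\in\Xcal$ and $n\in\Nbb_0$ let $U_0(x)\coloneqq-m$ and
  \begin{equation}\label{eq:rec}
    U_{n+1}(x)\coloneqq\max\Big\{-m,\;3+\sum_{i=1}^{Z(x)}U_n(xi)\Big\},
  \end{equation}
  where an empty sum is zero. Since $U_1\ge U_0$, induction shows that
  $U_{n+1}\ge U_n$. We call
  $U(x)\coloneqq\lim_{n\to\infty}U_n(x)\in[-m,\infty]$ the \emph{load} of $x$.
\end{definition}

The load $U(x)$ is a function of $\{Z(y)\}_{y\in x\Xcal}$ alone. Letting
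$n\to\infty$ in \eqref{eq:rec}, we see that
\begin{equation}\label{eq:load}
  U(x)\ge3+\sum_{i=1}^{Z(x)}U(xi)\qquad\text{for every }x\in\Xcal.
\end{equation}
Large loads are exponentially rare.

\begin{lemma}\label{lem:tail}
  For every $x\in\Xcal$ and $L>0$ we have $G^*[U(x)>L]\le e^{-\theta L}$.
\end{lemma}

\begin{proof}
  The number $a_n\coloneqq E^*[e^{\theta U_n(x)}]$ does not depend on $x$, and
  $a_0=e^{-\theta m}\le\sigma$. The variables $Z(x),U_n(x1),U_n(x2),\ldots$ are
  independent. Thus, if $a_n\le\sigma$, then \eqref{eq:rec} and \eqref{eq:const}
  give
  \begin{equation}
    a_{n+1}
    \le e^{-\theta m}+e^{3\theta}E^*\Big[\prod_{i=1}^{Z(x)}e^{\theta U_n(xi)}\Big]
    =e^{-\theta m}+e^{3\theta}f(a_n)\le\sigma.
  \end{equation}
  By induction and monotone convergence, $E^*[e^{\theta U(x)}]\le\sigma<1$. Now
  apply Markov's inequality.
\end{proof}

\begin{remark}\label{rem:load}
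  The following interpretation is not needed in the proof. Unfolding
  \eqref{eq:rec} shows that $U(x)$ is the larger of $-m$ and
  $\sup_K(3\,\#K-m\,\#\partial K)$. Here $K$ ranges over the finite connected sets
  containing $x$ in the subtree rooted at $x$, and $\partial K$ is the edge
  boundary in that subtree. Up to a factor $m$, the expression in the supremum
  is Vir\'ag's isolation \cite{Virag}, in the unweighted form of \cite{MS}.
  Lemma~\ref{lem:tail} is thus a version, with a direct proof, of the estimate
  behind anchored expansion in \cite{CP} and \cite[Thm.~6.52]{LP}.
\end{remark}

Given $L>0$, we call a vertex \emph{bad} if its load exceeds $L$. The walk visits
at most $t$ vertices before time $t$, and the load of a vertex has no influence on
the walk until it gets there. This is the content of the next lemma.

\begin{lemma}\label{lem:bad}
  For $t\in\Nbb$ and $L>0$, the event
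  \begin{equation}
    B_{t,L}\coloneqq\big\{U(X_s)>L\text{ for some }s\in\{0,\ldots,t-1\}\big\}
  \end{equation}
  satisfies $GP[B_{t,L}]\le t\,e^{-\theta L}/g_\infty$.
\end{lemma}

\begin{proof}
  For $x\in\Xcal$ let
  $\pi(x)\coloneqq P^{\Tbf}_o[X_s=x\text{ for some }s<t]$, which is zero if
  $x\notin\Tbf$. Then $\sum_{x\in\Xcal}\pi(x)\le t$. The probability of a step from
  a word $y$ to any given word depends only on $Z(y)$, and a path from $o$ stays
  outside $x\Xcal$ before its first visit to $x$. Summing over paths stopped at
  this visit, we see that $\pi(x)$ is a function of $\{Z(y)\}_{y\notin x\Xcal}$. It
  is therefore independent of $U(x)$ under $G^*$. A union bound and
  Lemma~\ref{lem:tail} yield
  \begin{equation}
    g_\infty\,GP[B_{t,L}]
    \le\sum_{x\in\Xcal}E^*\big[\pi(x)\,1_{\{U(x)>L\}}\big]
    =\sum_{x\in\Xcal}E^*[\pi(x)]\;G^*[U(x)>L]
    \le t\,e^{-\theta L},
  \end{equation}
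  as claimed.
\end{proof}

\section{Drift estimates for a corrected height}\label{sec:drift}

In this section the tree is fixed. Our aim is to apply the following standard
inequality to a suitable function of the walk.

\begin{theorem}[Azuma--Hoeffding \cite{Azuma,Hoeffding}]\label{thm:azuma}
  Let $b>0$ and let $\{M_t\}_{t\in\Nbb_0}$ be a martingale with $M_0=0$ and
  $|M_{t+1}-M_t|\le b$ for all $t$. Then, for all $a>0$ and $t\in\Nbb$, the event
  $\{M_t\le-a\}$ has probability at most $\exp\big(-a^2/(2b^2t)\big)$.
\end{theorem}

The next lemma constructs this function. We write $x\sim y$ if $x$ and $y$ are
neighbours in $\Tbf$.

\begin{lemma}\label{lem:height}
  Let $\Tbf$ be infinite and let $L\ge m+1$. Then there is a function
  $H\colon\Tbf\to\Rbb$ with $H(o)=0$ such that
  \begin{enumerate}[\upshape(i)]
  \item $|H(y)-H(x)|\le2L$ whenever $x\sim y$;
  \item $H(x)\le(m+1)|x|+L^2$ for every $x\in\Tbf$;
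  \item the drift
    \begin{equation}
      D(x)\coloneqq\frac1{\deg(x)}\sum_{y\sim x}\big(H(y)-H(x)\big)
    \end{equation}
    satisfies $D(x)\ge1$ at every $x\in\Tbf$ with $U(x)\le L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Being infinite and locally finite, $\Tbf$ contains an infinite line of descent
  $\gamma$ starting at $o$. Put $r(x)\coloneqq\max\{L-|x|,0\}$ for $x\in\gamma$ and
  $r(x)\coloneqq0$ for all other vertices. This term is needed only to obtain a
  positive drift at the root. We set
  \begin{equation}
    W(x)\coloneqq\min\{U(x),L\}-r(x)
  \end{equation}
  and define $H$ by
  \begin{equation}
    H(o)\coloneqq0,\qquad
    H(y)\coloneqq H(x)+1-W(y)\quad\text{if $y$ is a child of $x$}.
  \end{equation}
  The increments obey $1-L\le1-W(y)\le m+1+r(y)$. This proves (i) because
  $r\le L$, and (ii) because
  $\sum_{y\ne o}r(y)=\sum_{k\ge1}\max\{L-k,0\}\le L^2$.

  For (iii), let $U(x)\le L$. Every vertex of $\gamma$ has a child in $\gamma$, so
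  $r(x)\le1+\sum_{i=1}^{Z(x)}r(xi)$. Together with \eqref{eq:load}, this gives
  \begin{equation}\label{eq:W}
    W(x)=U(x)-r(x)\ge2+\sum_{i=1}^{Z(x)}\big(U(xi)-r(xi)\big)
    \ge2+\sum_{i=1}^{Z(x)}W(xi).
  \end{equation}
  If $x\ne o$, its neighbours are its parent and its children, and \eqref{eq:W}
  implies
  \begin{equation}
    \deg(x)D(x)=\big(W(x)-1\big)+\sum_{i=1}^{Z(x)}\big(1-W(xi)\big)
    \ge Z(x)+1=\deg(x).
  \end{equation}
  If $x=o$, there is no parent, but $r(o)=L$ ensures that $W(o)\le0$. In this case
  \eqref{eq:W} implies
  \begin{equation}
    \deg(o)D(o)=\sum_{i=1}^{Z(o)}\big(1-W(i)\big)\ge Z(o)+2-W(o)\ge\deg(o).
  \end{equation}
  This proves (iii).
\end{proof}

\begin{remark}\label{rem:flow}
  The increments of $H$ form a bounded flow with a source at every vertex that is
  not bad. Flows of this kind are known to be dual to isoperimetric
  inequalities through the max-flow min-cut theorem, see \cite{BS} and
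  \cite[Sect.~6.1]{LP}. Here the recursion \eqref{eq:rec} supplies the flow
  directly.
\end{remark}

\section{Proof of Theorems~\ref{thm:return} and~\ref{thm:slow}}\label{sec:proof}

We first bound, on a fixed tree, the probability that the walk is slow although
it meets no bad vertex.

\begin{theorem}\label{thm:quenched}
  Let $v\coloneqq\frac1{4(m+1)}$. For every infinite tree $\Tbf$, every $L\ge m+1$
  and every integer $t\ge4L^2$ we have
  \begin{equation}\label{eq:quenched}
    P^{\Tbf}_o\big[\{|X_t|\le vt\}\setminus B_{t,L}\big]
    \le\exp\Big(-\frac{t}{128L^2}\Big).
  \end{equation}
\end{theorem}

\begin{proof}
  Take $H$ and $D$ from Lemma~\ref{lem:height}. By the Markov property,
  \begin{equation}
    M_n\coloneqq H(X_n)-\sum_{s=0}^{n-1}D(X_s),\qquad n\in\Nbb_0,
  \end{equation}
  is a martingale under $P^{\Tbf}_o$ with $M_0=0$. By part (i) of the lemma, its
  increments are bounded by $4L$. On the event in \eqref{eq:quenched}, parts (ii)
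  and (iii) give
  \begin{equation}
    M_t\le(m+1)vt+L^2-t\le-\frac t2.
  \end{equation}
  The claim follows from Theorem~\ref{thm:azuma} with $a=t/2$ and $b=4L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
  Let $t\ge\max\{64,(m+1)^3\}$ and $L\coloneqq t^{\frac13}$, so that $L\ge m+1$ and
  $t\ge4L^2$. We integrate \eqref{eq:quenched} with respect to $G$ and add the
  bound from Lemma~\ref{lem:bad}:
  \begin{equation}
    GP\big[|X_t|\le vt\big]
    \le\exp\Big(-\frac{t^{\frac13}}{128}\Big)
      +\frac{t}{g_\infty}\exp\big(-\theta t^{\frac13}\big).
  \end{equation}
  Hence \eqref{eq:slow} holds with $c=\frac12\min\{\theta,\frac1{128}\}$ for all
  sufficiently large $t$. It is trivial for $t=0$. For each of the finitely many
  remaining $t$, the left-hand side of \eqref{eq:slow} is less than $1$, because
  $v<1$ and $P^{\Tbf}_o[|X_t|=t]>0$ on every infinite tree. These times are
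  therefore covered by decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
  By Theorem~\ref{thm:slow}, we have
  $R_t\le GP\big[|X_{2t}|\le2vt\big]\le\exp(-ct^{\frac13})$ for every $t\in\Nbb_0$.
\end{proof}

\end{document}
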